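\documentclass[aps,onecolumn]{revtex4}

\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\lan{\langle}
\def\ran{\rangle}
\def\r{{\bm r}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\DD{{\cal D}}
\def\con{\chi_{\text{con}}}
\def\dis{\chi_{\text{dis}}}

\begin{document}

\title{Absence of Phase Coexistence in the Effective Potential
of Two-Dimensional Liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A liquid tied by springs to a quenched equilibrium configuration is expected
to have a first order transition, seen as a linear interval in the effective
potential of the mean square displacement. It is proved that in one and two
dimensions no such interval exists, at any temperature and density, for soft
sphere and Lennard-Jones liquids with an arbitrarily narrow continuous
distribution of diameters. For discrete mixtures, the mean square displacement
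between two copies of the tied liquid is proved to be continuous. Nothing is
assumed about the correlations of the reference configuration. In any
dimension, exact inequalities show that a transition, if present, is dominated
by sample to sample fluctuations, as in a random field system.
\end{abstract}

\maketitle

The metastable states of a supercooled liquid can be probed by attracting it
towards one of its own equilibrium configurations, which is kept frozen. The
free energy needed to hold the liquid at a given distance from this reference
is the effective potential of Franz and Parisi \cite{FP}. In mean field theory
it loses convexity on cooling, and the attraction then drives a first order
transition from an unbound to a bound phase. De Candia \cite{dC} proposed to
measure the distance by the mean square displacement (m.s.d.)\ $r^2$, so that
the attraction consists of harmonic springs of strength $\epsilon$. For a
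binary Lennard-Jones mixture in three dimensions he found numerically an
interval where the potential $v(r^2)$ is linear, and interpreted it as the
coexistence of the two phases. The same springs are used to compute the
entropy of polydisperse glasses \cite{OPB}.

The fate of such an interval in the thermodynamic limit depends on the
disorder carried by the reference. Replica field theory maps the critical
point of the overlap transition onto the random field Ising model
\cite{FP13,BCTT}, which suggests that there is no transition in $d=2$.
Simulations agree with this picture. They show random field scaling in $d=3$
\cite{JG,GBT}, and no transition in $d=2$ at the sizes and temperatures that
can be reached \cite{GBT}. To my knowledge, neither conclusion has been proved
for an off-lattice liquid.

The rounding of first order transitions in $d\le2$ \cite{IM} is a theorem of
Aizenman and Wehr \cite{AW}, later made quantitative \cite{DHP} and extended
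to lattice gases with hard constraints \cite{ACHP,JKK}. These results concern
lattice systems with independent disorder, coupled linearly to the quantity
that would jump. They do not apply here. The reference positions couple
linearly to the displacements and not to their squares. Their correlations are
those of a dense liquid at low temperature, about which little is known
rigorously. Energies and displacements are moreover unbounded.

Here I show that these difficulties can be overcome for the coupling of
Ref.\ \cite{dC}, because dilating the positions and diameters of the reference
is equivalent to changing $\epsilon$. Take $N$ particles in a periodic
$d$-dimensional box of side $L$, with $N/L^d\to\rho>0$. Particle $i$ has a
prescribed species $\alpha_i$, out of finitely many, and a diameter $e^{a_i}$.
The energy is $U=\sum_{i<j}\phi_{\alpha_i\alpha_j}(r_{ij}/\sigma_{ij})$. The
length $\sigma_{ij}=\sigma_{ji}>0$ is a $C^2$ function of the two diameters,
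homogeneous of degree one, which may depend on the species. Each $\phi$ is
$C^2$ on $(0,\infty)$, vanishes beyond a cutoff, and satisfies for some $m>d$
\be
\phi(z)\ge c\,z^{-m}-C,\qquad z^k|\phi^{(k)}(z)|\le C z^{-m}\quad(k=0,1,2).
\label{pot}
\ee
This includes smoothly truncated soft sphere and Lennard-Jones mixtures.

The reference $\eta$ consists of the positions $\r_0=(y_1,\dots,y_N)$ and of
the diameters. They are drawn together, with weight
$e^{-\beta_0U(\r_0)}\prod_ip_{\alpha_i}(a_i)$. I call the liquid
{\em polydisperse} if every $p_\alpha$ is a probability density on a bounded
interval, however short, and is positive and $C^2$ in its interior. I call it
{\em discrete} if every $p_\alpha$ is a point mass. The coupled system, or
clone, has the same diameters, positions $\r=(x_1,\dots,x_N)$ and displacements
$u_i=x_i-y_i$. Its free energy is
\be
f_N(\epsilon)=-\frac{T}{N}\,\overline{\ln{\cal Z}},\qquad
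{\cal Z}=\int_{\mathbb{R}^{dN}}\!d\r\;
e^{-\beta U(\r)-\beta\epsilon|\r-\r_0|^2},
\ee
with $U$ extended periodically. A bar denotes the average over $\eta$, and
$\lan\cdots\ran$ the thermal average. The temperatures $T=1/\beta$ and
$T_0=1/\beta_0$ are arbitrary. The function $f_N$ is concave, with derivative
$\overline{\lan r^2\ran}$, where $r^2=|\r-\r_0|^2/N$. For any limit $f$ of a
subsequence of $f_N$, the effective potential is
\be
v(r^2)=\sup_{\epsilon>0}\,[f(\epsilon)-\epsilon r^2].
\ee
Up to a constant, this is the Legendre transform used in Ref.\ \cite{dC}.

The m.s.d.\ between two independent clones of the same reference,
$\Delta=\overline{\lan|\r-\r'|^2\ran}/N$, measures the size of the cages. The
thermal and sample to sample fluctuations of $r^2$ are measured by
\be
\con=N\,\overline{\lan r^4\ran-\lan r^2\ran^2},\qquad
\dis=N\Big(\,\overline{\lan r^2\ran^2}-\overline{\lan r^2\ran}^{\,2}\Big).
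\ee
Throughout, $c$ and $C$ are positive constants, independent of $N$ and uniform
for $\epsilon$ in compact subsets of $(0,\infty)$. The results are the
following.

(A) {\em Let $d\le2$ and let the liquid be polydisperse. For all $\rho$, $T$,
$T_0$, and any two sequences $\epsilon_N^\pm\to\epsilon>0$,}
\be
\overline{\lan r^2\ran}(\epsilon_N^+)-\overline{\lan r^2\ran}(\epsilon_N^-)
\longrightarrow0 .
\label{A}
\ee
{\em Every limit $f$ is continuously differentiable, and $v(r^2)$ is strictly
convex wherever it is finite.}

(B) {\em Let $d\le2$ and let the liquid be polydisperse or discrete. For the
same parameters and sequences,
$\Delta(\epsilon_N^+)-\Delta(\epsilon_N^-)\to0$.}

(C) {\em In any dimension, for a polydisperse or discrete liquid,}
\be
\Big(\frac{\partial}{\partial\epsilon}
\big[\epsilon\,(\beta\epsilon\Delta-d)\big]\Big)^2\le C\dis,\qquad
\dis\le CN.
\label{C}
\ee

(D) {\em In any dimension, let the reference be drawn instead at constant
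pressure $P$, with Gaussian $p_\alpha$ of variance $s_0^2$, and let $V=L^d$.
Whenever this ensemble is normalizable and the averages are finite,}
\be
\dis\ge\frac4j\Big(\beta\epsilon\,\con-\overline{\lan r^2\ran}\Big)^2,
\qquad j=\frac1{s_0^2}+\frac{d^2\beta_0P\,\overline V}{N}.
\label{D}
\ee

The idea behind (A) is to dilate the reference by a factor $1+\delta$ in a
region of size $\ell$. This lowers the logarithm of its probability by an
amount of order $\delta^2\ell^d$, and shifts the free energy difference
between the two phases by an amount of order $\delta\ell^d$. For
$\delta=A/\ell$ and $d\le2$ the first amount stays bounded, while the second
exceeds any surface term when $A$ is large. The comparison of a shift of the
disorder with a surface bound is the strategy of Refs.\ \cite{AW,DHP}. To
carry it out I need three estimates: on the moments of local quantities, on
the surface term, and on the probability of the dilation.

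The first estimate is in the spirit of Ruelle's superstability bounds
\cite{Ru}. Choose the unit of length so that the interaction range is at most
$1/2$. Put $\kappa=m/d>1$, and let $\psi(r)=r^{-m}$ for $r\le1$ and
$\psi(r)=0$ otherwise. Divide the box into cubic cells $\nu$ of side between
$1$ and $2$. Let $n_\nu$ be the number of particles in $\nu$, and $\hat n_\nu$
the number in $\nu$ and the cells touching it. Let $W_i$ be the interaction
energy of particle $i$, and $\Psi_i=\sum_{j\ne i}\psi(r_{ij})$. A superscript
$0$ will refer to the reference. By Eq.\ (\ref{pot}),
\be
c\Psi_i-C\hat n_\nu\le W_i\le C\Psi_i\qquad\text{for }i\text{ in }\nu .
\label{W}
\ee
I claim that for every $q\ge1$
\be
\overline{\Big\lan\sum_\nu n_\nu^q+\sum_i\big(\Psi_i^q+|u_i|^q\big)\Big\ran}
\le C_qN,
\label{mom}
\ee
and that the same bound holds for $n_\nu^0$ and $\Psi_i^0$.

Two geometric facts are used. The {\em insertion bound} states that a particle
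added to a cell $\nu$ has $\Psi\le C\hat n_\nu^\kappa$ in at least half of the
cell. To see this, remove a ball of radius $c\hat n_\nu^{-1/d}$ around each
particle, which takes away at most a quarter of the cell. The integral of
$\Psi$ over the rest is at most $C\hat n_\nu^\kappa$, and Markov's inequality
applies. The {\em crowding bound} states that
$\sum_{i\in\nu}\Psi_i\ge c\,n_\nu^{1+\kappa}$ when $n_\nu$ is large. Indeed,
if the cell is cut into between $cn_\nu$ and $n_\nu/2$ equal cubes, at least
half of the particles share their cube with another one. Together with
Eq.\ (\ref{W}), this gives in particular $U\ge-CN$.

Call an occupied cell $\nu$ a peak if no cell touching it has more than
$2n_\nu$ particles. In a peak with $n_\nu$ large,
$\sum_{i\in\nu}W_i\ge c\,n_\nu^{1+\kappa}$, because the attraction is only of
order $n_\nu^2$. By convexity,
$\sum_{i\in\nu}(W_i)_+^q\ge c\,n_\nu^{1+\kappa q}$. From any occupied cell one
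reaches a peak in some number $k\ge0$ of steps, each of which more than doubles
the occupation. At most $(2k+1)^d$ cells reach a given peak in $k$ steps.
Summing over $k$, every configuration satisfies
\be
\sum_\nu n_\nu^{1+\kappa q}\le C_q\sum_i\big[1+(W_i)_+^q\big].
\label{peak}
\ee

In the reference, fix everything except $y_i$. At least half of the cells have
$\hat n_\nu^0\le C$, so the insertion bound gives
$\int dy_i\,e^{-\beta_0W_i^0}\ge cL^d$. The mean of $e^{\beta_0W_i^0}$ is
therefore bounded, and Eqs.\ (\ref{peak}) and (\ref{W}) prove the claim for
the reference.

In the clone, fix everything except $x_i$, and let $\nu(i)$ be the cell that
contains $y_i$. Insertion in this cell shows that the conditional mean of
$\exp[\beta(W_i+\epsilon|u_i|^2/2)]$ is at most
$C\exp(C\hat n_{\nu(i)}^\kappa)$. Hence
\be
\big\lan(W_i+\epsilon|u_i|^2/2)_+^q\big\ran\le
C_q\big\lan1+\hat n_{\nu(i)}^{\kappa q}\big\ran .
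\label{one}
\ee
Let $M<\infty$ be the mean of the left side of Eq.\ (\ref{peak}) for the clone.
By H\"older's inequality,
\be
M\le CN+C\,\overline{\sum_\nu n_\nu^0\lan\hat n_\nu^{\kappa q}\ran}
\le CN+CN^{\frac1{1+\kappa q}}M^{\frac{\kappa q}{1+\kappa q}},
\ee
so that $M\le CN$. Equations (\ref{one}) and (\ref{W}) now give
Eq.\ (\ref{mom}).

The same facts control $f_N$. Group the cells into blocks of side of order $R$,
and insert the particles one by one, each in the block of its reference
position. If a block and its neighbors contain $k$ reference points, half of
its cells have $\hat n_\nu\le Ck/R^d$. Each of its particles thus finds a
volume $cR^d$ where its energy is at most $C(k/R^d)^\kappa$. By H\"older's
inequality the total interaction energy is at most
$C\sum_\nu(n_\nu^0)^{1+\kappa}$, so $f_N\le C+C\epsilon R^2-dT\ln R$ with $C$
independent of $\epsilon$. On the other hand, $U\ge-CN$ gives
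$f_N\ge\frac{dT}2\ln\epsilon-C$. Therefore limits $f$ exist, and the choice
$R=\epsilon^{-1/2}$ shows that
\be
f(\epsilon)=\frac{dT}{2}\ln\epsilon+O(1)\qquad(\epsilon\to0).
\label{small}
\ee

The last sentence of (A) now follows from Eq.\ (\ref{A}). By concavity, $f_N'$
converges to $f'$ along the subsequence wherever $f'$ exists. If $f$ had a
kink, a diagonal choice of such points on its two sides would violate
Eq.\ (\ref{A}). So $f$ is differentiable, and being concave it is $C^1$. A
linear interval of $v$ with slope $-\epsilon_c<0$ would be a kink of $f$ at
$\epsilon_c$. One with zero slope would make $v$, and hence $f$, bounded
below, against Eq.\ (\ref{small}).

For (B) I need to express $\Delta$ through a single clone. The divergence of
$\lan\r-\r_0\ran$ with respect to $\r_0$ equals
$\beta\epsilon\lan|\r-\r'|^2\ran-dN$. Integration by parts over the reference
gives
\be
\beta\epsilon\Delta-d=\frac{\beta_0}{N}\,
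\overline{\lan\r-\r_0\ran\cdot\nabla U(\r_0)} .
\label{cage}
\ee
Note that $|\nabla_iU(\r_0)|\le C(\Psi_i^0)^{1+1/m}$, so the forces have all
moments.

Let now $d\le2$, and suppose that Eq.\ (\ref{A}), or statement (B), fails along
a subsequence. Extend the system periodically, and regard it as a process of
points $y_i$ with marks $(\alpha_i,a_i,u_i)$. By Eq.\ (\ref{mom}) its laws at
$\epsilon_N^+$ and $\epsilon_N^-$ are tight. Along a further subsequence they
converge to translation invariant laws $\PP_+$ and $\PP_-$, which have the same
marginal $\mu$ for the reference. The moment bounds, per unit volume, hold in
the limit. By uniform integrability the mean densities of $|u_i|^2$ and of
$u_i\cdot\nabla_iU(\r_0)$ converge. Thus $\PP_+$ and $\PP_-$ have different
mean densities of the first quantity in case (A), and of the second in case
(B).

The limits are Gibbs states in the following sense. Under $\mu$, given the
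exterior of a cube and the number of particles of each species inside it, the
positions and diameters inside have weight
$e^{-\beta_0U}\prod p_{\alpha_i}(a_i)$. Under $\PP_\pm$, given $\eta$ and all
but finitely many $x_i$, the remaining ones have the Boltzmann weight with
coupling $\epsilon$. To check the latter property, consider the operation that
resamples the displacements belonging to a cube within $|u_i|<R$, provided that
they all lie in that range. It preserves the law at finite $N$. Particles with
$|y_j|>R'$ affect it with a probability that vanishes as $R'\to\infty$,
uniformly in $N$, by Eq.\ (\ref{mom}). Without them, and for all but countably
many $R$, it maps bounded continuous local observables into bounded, almost
surely continuous ones, and it depends continuously on $\epsilon$. The
invariance therefore passes to the limit, and one lets $R\to\infty$. The
argument for $\mu$ is the same, and needs no truncation. I do not assume that
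$\mu$ is unique, ergodic or mixing.

The second estimate compares a part of the infinite clone with an isolated
cluster. From now on the cells are unit cubes. Let $Q_s$ be the centered cube
of side $s$, and $D_i=1+\text{dist}(y_i,\partial Q_s)$. For a set $I$ of
particles define
\be
X_{i,I}=|u_i|+\sum_{j\in I}(1+|x_i-x_j|)^{-3},\qquad
B_I=\sum_{i\in I}D_i^{-3}X_{i,I}^{\kappa+4}.
\ee
When $I$ contains all particles I write $X_i$ and $B$. Then $X_i\ge1$ and
$B\ge B_I+B_{I^c}$. By Eq.\ (\ref{mom}) and H\"older's inequality, every power
of $X_i$ has a finite mean density.

Call $I$ admissible if it contains all particles with $y_i\in Q_{s-1}$ and none
with $y_i\notin Q_{s+1}$. Let $H_I$ be the energy of the particles in $I$
alone, springs included, and put $Z(E)=\int_Edx_I\,e^{-\beta H_I}$. I claim
that for admissible $I$, for any set $E$, and for any $E'\subset\{B_I\le h\}$,
\be
Z(E')\;\PP_\pm(x_I\in E,\ B\le h\,|\,\eta)\le e^{Ch}\,Z(E),
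\label{cut}
\ee
where $C$ does not depend on $\eta$, $s$ or $h$.

To prove it, fix the particles outside $I$, with $B_{I^c}\le h$. Call a cell
mixed if it contains a particle of $I$, and if a particle of $I^c$ lies in it
or in a cell touching it. Define
\be
F=\sum_{\nu\text{ mixed}}\Big(\hat n_\nu^{1+\kappa}
+\sum_{i\in I,\,x_i\in\nu}|u_i|\Big).
\ee
Given a mixed cell, compute $X$ for each particle counted in $\hat n_\nu$
within its own group, $I$ or $I^c$. Let the largest value $X_*$ belong to
particle $k$. Then $\hat n_\nu\le CX_*$, so the cell contributes at most
$CX_*^{1+\kappa}$ to $F$. Some particle $j$ of the other group is also counted,
and admissibility gives $D_k\le C+|y_k-y_j|\le CX_*$. The contribution is thus
at most $CD_k^{-3}X_*^{\kappa+4}$. Each $k$ is chosen by at most $3^d$ cells,
so $F\le C(B_I+B_{I^c})$.

The conditional probability of $\{x_I\in E,\ B_I\le h\}$ is a ratio of two
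integrals of $e^{-\beta(H_I+W)}$, where $W$ is the interaction between the two
groups. Since $W\ge-CF$, the numerator is at most $e^{Ch}Z(E)$. For the
denominator, divide the configurations $x_I$ into classes. A class fixes the
cell of every particle, and the exact position of those that are not in mixed
cells. The latter do not interact with $I^c$. The others, which I call movable,
range over a product of unit cells.

Take a class that meets $E'$, and evaluate $F\le Ch$ at one of its points in
$E'$. Let $H_*$ be the energy of the springs at that point plus the mutual
energy of the particles of $I$ that are not movable. Throughout the class
$H_I\ge H_*-CF$, because a spring changes its energy by at most $C(1+|u_i|)$
and $\phi$ is bounded below. Now insert the movable particles one at a time.
The insertion bound gives a part of the class, of volume at least $2^{-F}$,
where $H_I+W\le H_*+CF$. On this class the integral of $e^{-\beta(H_I+W)}$ is
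therefore at least $e^{-Ch}$ times that of $e^{-\beta H_I}$. Integrating over
the classes, the denominator is at least $e^{-Ch}Z(E')$. This proves
Eq.\ (\ref{cut}).

The third estimate concerns a deformation $\DD_\delta$ of the reference. Let
$\xi$ be a smooth function with values in $[0,1]$, equal to one on $Q_3$ and
supported inside $Q_4$, and put $\xi_i=\xi(y_i/\ell)$ with $\ell\ge1$. In case
(A) define
\be
\DD_\delta:\quad y_i\to y_i+\delta\,\xi_i\,y_i,\qquad
a_i\to a_i+\xi_i\,g(a_i)\ln(1+\delta).
\label{defA}
\ee
For each species, $g$ is smooth with values in $[0,1]$. It vanishes within
$\omega/2$ of the ends of the interval of $p_\alpha$, and equals one at
distance larger than $\omega$ from them. The small number $\omega$ is fixed
below. In case (B) the diameters are not changed, and
\be
\DD_\delta:\quad y_i\to y_i-\delta\,\xi_i\,b_i,\qquad
b_i=\zeta\Big(\frac1\Lambda\sum_{j\ne i}|y_i-y_j|^{-3}\Big)\nabla_iU(\r_0).
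\label{defB}
\ee
Here $\zeta$ is smooth, equal to one on $[0,1]$ and to zero beyond $2$. By
dominated convergence, $\Lambda$ can be fixed so large that the mean densities
of $b_i\cdot u_i$ under $\PP_+$ and $\PP_-$ differ.

A particle for which the argument of $\zeta$ is at most $2$ has a bounded
number of neighbors, and lies at distance at least $(2\Lambda)^{-1/3}$ from all
other particles. Hence $b_i$ and $\partial b_i/\partial y_i$ are bounded,
$|\partial b_i/\partial y_j|\le C|y_i-y_j|^{-3}$, and this matrix of
derivatives has bounded row and column sums. In both cases, then, the
derivative of $\DD_\delta$ differs from the identity by $O(\delta)$ in operator
norm, uniformly in $\ell$ and $\eta$. For small $|\delta|$ the map is a
diffeomorphism of the configurations in $Q_{4\ell}$, and it leaves the exterior
unchanged. In both cases, moreover, the separation $y_i-y_j$ changes by
$\delta$ times a vector of length at most $C|y_i-y_j|$.

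Let $w_\delta(\eta)$ be the Gibbs weight in $Q_{4\ell}$ of $\DD_\delta\eta$,
multiplied by the Jacobian. The last remarks and Eq.\ (\ref{pot}) give
\be
\Big|\frac{\partial^2\ln w_\delta}{\partial\delta^2}\Big|\le CY_\ell,\qquad
Y_\ell=\sum_{y_i\in Q_{4\ell}}(1+\Psi_i^0),
\ee
where $C$ depends on $\omega$ or $\Lambda$. The factors $p_\alpha$ cause no
trouble, since only values in a compact part of the interior are moved. Now use
the two opposite deformations together, as in Pfister's proof of the
Mermin-Wagner theorem and its versions for particles \cite{Pf,Ri}. One has
$w_\delta w_{-\delta}\ge w_0^2\,e^{-C\delta^2Y_\ell}$ and
$\mu(\DD_{\pm\delta}{\cal E})=\int_{\cal E}(w_{\pm\delta}/w_0)\,d\mu$. The
Schwarz inequality and $\mu(\DD_{-\delta}{\cal E})\le1$ then give
\be
\mu(\DD_\delta{\cal E})\ge e^{-CK_0\delta^2\ell^d}\mu({\cal E})^2
\qquad\text{if }\ Y_\ell\le K_0(4\ell)^d\ \text{ on }{\cal E}.
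\label{quasi}
\ee

The three estimates can now be combined. Put $o_i=|u_i|^2$ in case (A) and
$o_i=b_i\cdot u_i$ in case (B), and let $O_s=\sum_{y_i\in Q_s}o_i$. Name the
two states so that $\PP_+$ has the larger mean of $O_s$. I use the spatial
ergodic theorem \cite{NZ}: a translation invariant random measure of finite
mean has almost surely a density along the cubes $Q_s$, which is translation
invariant and has the same mean. Let $o$ be the limit of $O_s/s^d$.

Given $\eta$, draw one clone from $\PP_+$ and one from $\PP_-$ independently.
With positive probability the first has the larger $o$. So there are numbers
$t_-<t_+$ and $\theta>0$, and a translation invariant set $\Omega$ of
references with $\mu(\Omega)>0$, on which
\be
\PP_-(o<t_-\,|\,\eta)>3\theta,\qquad\PP_+(o>t_+\,|\,\eta)>3\theta .
\label{two}
\ee
Write $J=t_+-t_-$. After shrinking $\Omega$, the densities of
$\EE_\pm[X_i^{\kappa+4}|\eta]$ and of $1+\Psi_i^0$ are smaller than a constant
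$K_0$ on it.

One more quantity, $G_s$, will bound an error term. In case (A) it is the sum
of $\Psi_i$ over the particles with $y_i\in Q_s$ and with $a_i$ within
$2\omega$ of an end of its interval. Put $\gamma=\epsilon J/4C_0$, where $C_0$
is the constant in Eq.\ (\ref{GammaA}) below, which does not depend on
$\omega$. The mean density of $G_s$ vanishes as $\omega\to0$. For small
$\omega$, and after shrinking $\Omega$ once more, the densities of
$\EE_\pm[G_s|\eta]$ are thus smaller than $\theta\gamma$ on $\Omega$. In case
(B) put $G_s=\sum_{y_i\in Q_{s+1}}X_i$, for which the same holds with
$\gamma=K_0/\theta$.

Up to a null set, membership in $\Omega$ does not depend on any bounded region.
Indeed, approximate $\Omega$ by local events with errors $2^{-k}$, translate
the $k$-th event beyond distance $k$, and take the upper limit. With this
choice, $\DD_\delta$ maps $\Omega$ into itself.

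Call $s\in[\ell,3\ell]$ good for $\eta$ if, for both signs,
\be
\PP_\pm\big(\pm(O_s-t_\pm s^d)>0,\ \ G_s\le\gamma s^d,\ \ B\le K\ell^{d-1}
\,\big|\,\eta\big)\ge\theta .
\label{good}
\ee
Take $\eta\in\Omega$, outside a null set, and $\ell$ large. The first condition
has probability larger than $3\theta$ by Eq.\ (\ref{two}). The second fails
with probability at most $\theta$ by Markov's inequality. For the third, note
that $\int_\ell^{3\ell}D_i^{-3}ds$ is bounded, and is at most $C\ell|y_i|^{-3}$
when $y_i\notin Q_{6\ell}$. Summing over dyadic shells,
\be
\int_\ell^{3\ell}\EE_\pm[B\,|\,\eta]\,ds\le CK_0\ell^d .
\ee
Fix $K$ to be a large multiple of $K_0/\theta$. Then the third condition fails
with probability at most $\theta$ for both signs, except on a set of $s$ of
length $\ell/4$.

Let $\Omega_\ell$ consist of the $\eta\in\Omega$ for which
$Y_\ell\le K_0(4\ell)^d$ and the values of $s$ that are not good have length at
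most $\ell/4$. I have just shown that $\mu(\Omega\setminus\Omega_\ell)\to0$.
Choose $\delta=A/\ell$, with $A$ fixed. Since $d\le2$, Eq.\ (\ref{quasi}) keeps
$\mu(\DD_\delta\Omega_\ell)$ away from zero, and
$\DD_\delta\Omega_\ell\subset\Omega$. For large $\ell$, therefore, the
references $\eta\in\Omega_\ell$ with $\eta'=\DD_\delta\eta\in\Omega_\ell$ have
positive probability. Pick one such that Eq.\ (\ref{cut}) holds for both $\eta$
and $\eta'$.

Put $\lambda=1+\delta$ in case (A) and $\lambda=1$ in case (B). There is
$s\in[\ell,2\ell]$ such that $s$ is good for $\eta$ and $\lambda s$ is good for
$\eta'$. The set $I=\{i:y_i\in Q_s\}$ is admissible for both. Denote by a prime
the quantities built on $\eta'$ and $Q_{\lambda s}$, evaluated at the positions
$\lambda x_I$, and consider the energy difference
\be
\Gamma(x_I)=H_I'(\lambda x_I)-H_I(x_I).
\ee
In case (A) all displacements are multiplied by $\lambda$. By the homogeneity
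of $\sigma_{ij}$, the energy of a pair does not change if $g(a_i)=g(a_j)=1$.
Otherwise it changes by at most $C\delta\,\psi(\lambda r_{ij})$, and one of the
two particles is counted in $G$ both before and after the deformation. Hence
\be
\Big|\Gamma-\epsilon(\lambda^2-1)\sum_{i\in I}|u_i|^2\Big|\le C_0\delta\,G,
\label{GammaA}
\ee
where $G$ may be either $G_s$ or $G'_{\lambda s}$. Also
$O'_{\lambda s}=\lambda^2\sum_{i\in I}|u_i|^2$. In case (B),
\be
\Gamma=\Gamma_0+2\epsilon\delta\sum_{i\in I}b_i\cdot u_i,\qquad
\Big|O_s'-\sum_{i\in I}b_i\cdot u_i\Big|\le C\delta\,G_s'+CB',
\label{GammaB}
\ee
where $\Gamma_0=\epsilon\delta^2\sum_{i\in I}|b_i|^2$ does not depend on $x_I$.
The first error comes from the changes of $b_i$ and $u_i$, which are
$O(\delta)$. The second comes from the reference points that cross
$\partial Q_s$. Set $\Gamma_0=0$ in case (A), and define
\be
E_\pm=\Big\{x_I:\ B_I\le2K\ell^{d-1},\quad
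\pm\Big(\frac{\Gamma-\Gamma_0}{2\epsilon\delta s^d}-t_\pm\Big)\ge-\frac J4
\Big\}.
\ee

For large $\ell$, $B_I$ and $B_I'$ differ by at most a factor $2$. By
Eqs.\ (\ref{GammaA}) and (\ref{GammaB}), the event in Eq.\ (\ref{good}) for
$\eta$ and the lower sign implies that the cluster lies in $E_-$. The event for
$\eta'$ and the upper sign implies that it lies in $\lambda E_+$. In particular
both sets have positive volume. Equation (\ref{cut}), with $h=4K\ell^{d-1}$,
gives
\be
\theta\le e^{Ch}\frac{Z(E_-)}{Z(E_+)},\qquad
\theta\le e^{Ch}\frac{Z'(\lambda E_+)}{Z'(\lambda E_-)}.
\ee
Now $Z'(\lambda E)=\lambda^{d|I|}\int_Edx_I\,e^{-\beta(H_I+\Gamma)}$, and the
values of $\Gamma$ on $E_+$ exceed those on $E_-$ by at least
$\epsilon J\delta s^d\ge\epsilon JA\ell^{d-1}$. The product of the two
inequalities therefore yields
\be
\theta^2\le\exp\big[(8CK-\beta\epsilon JA)\,\ell^{d-1}\big].
\ee
None of $\theta$, $C$, $K$ and $J$ depends on $A$, so this is false for large
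$A$. The contradiction proves (A) and (B).

In higher dimensions the surface term wins, but the reference still limits how
sharp a transition can be. Since
$\nabla_{\r_0}\ln{\cal Z}=2\beta\epsilon\lan\r-\r_0\ran$, a second integration
by parts in Eq.\ (\ref{cage}) gives
\be
\epsilon\,(\beta\epsilon\Delta-d)=\frac{\beta_0}{2\beta N}\,
\overline{S\ln{\cal Z}},\qquad
S=\beta_0|\nabla U(\r_0)|^2-\nabla^2U(\r_0).
\ee
The derivative of the right side with respect to $\epsilon$ is
$-\frac12\beta_0\overline{S\lan r^2\ran}$. If $U''$ is the Hessian of the
reference, integration by parts also gives
\be
\overline S=0,\qquad
\overline{S^2}=\overline{\text{tr}\,(U''U'')+\beta_0\nabla U\cdot U''\nabla U}.
\ee
The last expression is bounded by sums of powers of $\Psi_i^0$, so it is at
most $CN$. The Schwarz inequality proves the first bound in Eq.\ (\ref{C}). The
second follows from Eq.\ (\ref{mom}) with $q=4$.

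For (D) the reference has weight
$e^{-\beta_0(U+PV)}\prod_ip_{\alpha_i}(a_i)$ with respect to
$dV\,d\r_0\prod_ida_i$, and $U$ is summed over the periodic images. Any cutoff
on the ratios of the diameters may be added. Use as variables $z=\ln L$ and the
shape $(y_i/L,\,a_i-z)$. The energy depends only on the shape. At fixed shape
$z$ has a density proportional to $e^{-\Phi(z)}$, with
\be
\Phi''(z)=\frac N{s_0^2}+d^2\beta_0PV .
\ee
It follows that $\overline{\Phi'}=0$ and
$\overline{\Phi'^2}=\overline{\Phi''}=jN$.

By rescaling the clone, $\Theta=\epsilon\lan r^2\ran$ depends only on the shape
and on $\ln\epsilon+2z$. At fixed shape it is bounded together with its
derivative, because the Gaussian average of $e^{-\beta U}$ around $\r_0$ lies
between two positive constants for all widths. One can then integrate by parts
in $z$, obtaining
\be
\epsilon\,\overline{\lan r^2\ran}-\beta\epsilon^2\con
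=\overline{\frac{\partial\Theta}{\partial\ln\epsilon}}
=\frac12\,\overline{\frac{\partial\Theta}{\partial z}}
=\frac12\,\overline{\Theta\,\Phi'} .
\ee
The modulus of the last member is at most $\frac12\epsilon\sqrt{j\dis}$, which
is Eq.\ (\ref{D}).

Equation (\ref{D}) is the counterpart for a liquid of the Schwartz-Soffer
inequality for random fields \cite{SS}, and is derived in the same way. Suppose
that $\overline V/N$ and $\overline{\lan r^2\ran^2}$ stay bounded. Whenever
$\con$ diverges, $\dis$ then diverges at least as its square, which excludes a
critical point dominated by thermal fluctuations. Moreover $\con=O(\sqrt N)$,
whereas an ordinary first order transition would give $\con\propto N$.
Likewise, Eq.\ (\ref{C}) shows that a finite change of $\Delta$ needs an
interval of $\epsilon$ of width at least $cN^{-1/2}$, a bound of the type of
Ref.\ \cite{CCFS}. It applies to the three-dimensional mixture of
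Ref.\ \cite{dC}, once the cutoff of the potential is made smooth. These bounds
agree with the random field scaling found numerically for the overlap
\cite{GBT}.

To summarize, the effective potential $v(r^2)$ of a polydisperse liquid has no
linear interval in $d\le2$, however low the temperature and however narrow the
distribution of diameters. Any sign of coexistence in such a system is a finite
size effect. For discrete mixtures the cage size cannot jump, although a jump
of $r^2$ at constant cage size is not excluded by the argument. Hard spheres
and the usual overlap coupling are not covered. In three dimensions the
inequalities (C) and (D) constrain the transition, but they do not decide
whether it exists.

\end{document}
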